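\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\br}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fI}{\mathfrak I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The error term for a senary cubic form]{The error term in the Manin--Peyre formula for a senary cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cubic fourfold of Blomer, Br\"udern and Salberger, the error term in the Manin--Peyre formula is $O(P^{5/6+\eps})$ and $\Omega(P^{19/24}\log P)$. On the Riemann hypothesis we evaluate its mean square asymptotically and find the natural boundary of the height zeta function.
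\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
This paper is concerned with the accuracy of the Manin--Peyre formula for the cubic fourfold
$$W:\quad x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0$$
in $\mathbb P^5$. A rational point with coprime integral coordinates has anticanonical height $H=\max(|x_j|,|y_j|)^3$. Let $N(P)$ be the number of rational points with $H\le P$ on the open subset $W^\circ$ where $y_1y_2y_3\ne0$. Blomer, Br\"udern and Salberger \cite[Theorem 1]{BBS} found a polynomial $Q$ of degree 4, with Peyre's constant as leading coefficient, such that
$$E(P)=N(P)-PQ(\log P)$$
is $O(P^{1-\delta})$ for some $\delta>0$. They did not try to optimize $\delta$, and their proof as written gives a value below $10^{-10}$. We show that every $\delta<1/6$ is admissible, and that no $\delta\ge5/24$ is.

\begin{thm}\label{thm1}
For every $\eps>0$ one has
$$N(P)=PQ(\log P)+O(P^{5/6+\eps}).$$
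In the opposite direction, $E(P)=\Omega(P^{19/24}\log P)$.
\end{thm}

The two exponents differ by $1/24$. In mean square the gap closes if Riemann's zeta function has no zeros in $\Re s>3/4$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of its zeros. Put $\fI=\pi^2+24\log2-3$, and for a prime $p$ let
\begin{align*}
\mathcal P_p(\xi)&=1+\frac1p+\Big(1-\frac6p+\frac1{p^2}\Big)\xi+\Big(\frac1p+\frac1{p^2}\Big)\xi^2,\\
A_p(\xi)&=\Big(1-\frac1{p\xi}\Big)^{-4}\Big(1-\frac1p\Big)\Big(1-\frac\xi{p^2}\Big)(1-\xi)\,\mathcal P_p(\xi).
\end{align*}

\begin{thm}\label{thm2}
{\rm (i)} One has
$$\int_1^XE(P)^2\,dP\ll X^{31/12+\eps}+X^{(7+\Theta)/3+\eps},$$
and the integral is not $o(X^{31/12}(\log X)^2)$.\\
{\rm (ii)} If the Riemann hypothesis holds, then
$$\int_1^XE(P)^2\,dP\sim\frac{2\,\fI^2\,\mathfrak S}{93\pi^2}\,X^{31/12}(\log X)^2,$$
where
$$\mathfrak S=\prod_p\int_0^1\big|A_p(p^{-3/8}e^{2\pi i\theta})\big|^2d\theta>0.$$
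\end{thm}

On the Riemann hypothesis, then, $P^{19/24}\log P$ is the exact order of $E(P)$ in quadratic mean. We expect the pointwise bound $E(P)\ll P^{19/24+\eps}$, but we have not been able to prove it. The dominant part of the Mellin transform of $E$ contains a derivative of $\zeta^4$. Our exponents $5/6$ and $19/24$ correspond to the exponents $1/2$ and $3/8$ for the remainder $\Delta_4$ in the Piltz divisor problem. The first is due to Hardy and Littlewood and the second is conjectural \cite[Chapter XII]{Ti}. To our knowledge the exponent $1/2$ has not been lowered, even on the Riemann hypothesis.\\

Later work has extended \cite{BBS} in other directions. Destagnol \cite{De} proved the Manin--Peyre conjecture for $x_1/y_1+\dots+x_n/y_n=0$ in $\mathbb P^{2n-1}$. Bettin and Destagnol \cite{BD} obtained power savings for the varieties that our equation defines in $\mathbb P^2\times\mathbb P^2$ and in $(\mathbb P^1)^3$. The fourfold $W$ compactifies $\mathbb G_a^2\times\mathbb G_m^2$, and Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have recently treated the leading term for equivariant compactifications of solvable groups. We know of no earlier improvement of the bound for $E(P)$, and of no lower bound. The sum of $y_1y_2y_3/[y_1,y_2,y_3]$ over $y_j\le B$, a weighted form of which occurs below, was evaluated by Kim \cite{Ki} with a saving of $B^{1/14-\eps}$.

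The height zeta function $Z(s)=\sum_{W^\circ(\mathbb Q)}H^{-s}$ is continued in \cite[Theorem 3]{BBS} to $\Re s>1-\delta$, with a pole of order 5 at $s=1$. Our last result describes how far the continuation goes.

\begin{thm}\label{thm3}
The function $Z(s)$ is meromorphic in $\Re s>(5+2\Theta)/9$, and so in any case in $\Re s>7/9$. In the latter half plane, every pole other than $s=1$ has the form $(4+\rho)/6$ with $\zeta(\rho)=0$. If $\Theta<1$, there is a double pole at $s=7/9$. If the Riemann hypothesis holds, then $\Re s=2/3$ is the natural boundary of $Z(s)$.
\end{thm}

The closest precedent is the work of de la Bret\`eche and Swinnerton-Dyer \cite{BSD}. On the Riemann hypothesis they found a secondary pole and a natural boundary for the toric surface $x_0^3=x_1x_2x_3$.

The preprint \cite{QRH} asserts that $\Theta\le7/8$. This would give a double pole at $7/9$, continuation to $\Re s>3/4$, and the bound $P^{13/16+\eps}$ for $E(P)$ in quadratic mean. A proof of the Riemann hypothesis has also been announced, see the introduction of \cite{Pi}. We use neither, and keep $\Theta$ as a parameter.

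\subsection{The methods}
For fixed $\by$ the fractions $x_j/y_j$ run through a plane lattice, and we apply Poisson summation. This is a concrete form of the harmonic analysis of \cite{BT,CLT}, whose possible use for $W$ was suggested in \cite{BBS}. Each frequency contributes an Euler product in three variables. We compute it with the parametrization and the graph identity of \cite{BBS}.

The sum over the non-zero frequencies is bounded by a variant of Bernstein's argument on absolutely convergent Fourier series. In quadratic mean it contributes only $O(P^{7/9+\eps})$ to $E(P)$. For the zero frequency, a symmetric contour shift gives an exact decomposition into five terms. One of them carries the oscillation of size $P^{19/24}\log P$. Its mean square is found by almost periodic approximation, an idea familiar from the divisor problem \cite{HB2}. Another term contains an Euler product of Estermann's type \cite{Es}, which causes the pole at $7/9$ and the natural boundary.

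\subsection{Leitfaden and notation}
Chapter \ref{series} studies the Dirichlet series in three variables. Chapter \ref{contour} contains the contour shifts and the proof of Theorem \ref{thm3}. Mean values on vertical lines are estimated in Chapter \ref{means}, and Theorems \ref{thm1} and \ref{thm2} are deduced in Chapter \ref{error}.

For $\bz\in\mathbb C^3$ we write
$$z=z_1+z_2+z_3,\qquad s=1+z=\sigma+it,\qquad \tau=1+|t|,\qquad\tau_i=1+|\Im z_i|.$$
From now on the argument of $Z$ is $(2+s)/3$. We work in the convex tube
$$\cT=\{\bz:\nu(\bz)<1\},\qquad\nu(\bz)=\sum_{i=1}^3\max(0,-\Re z_i).$$
Estimates are uniform when the real parts lie in a compact subset of the stated range. When $i,j,k$ occur together as indices, $\{i,j,k\}=\{1,2,3\}$. The symbol $\int_{(c)}$ denotes integration over the line with real part $c$, divided by $2\pi i$.

The following facts about $\zeta$ are classical \cite[Chapters VII, XIII, XIV]{Ti}. We use the convexity bound freely. In $\sigma>\Theta$ one has $1/\zeta(s)\ll\tau^\eps$, and also $\zeta'(s)/\zeta(s)\ll\tau^\eps$ if $|t|\ge1$. For $0<a<1$ and $T\ge1$ let
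$$\cM_k(a,T)=\Big(\frac1T\int_{-T}^T|\zeta(a+it)|^kdt\Big)^{1/k}.$$
Then
\begin{equation}\label{M4}
\cM_4(a,T)\ll T^{\max(0,1/2-a)}\qquad(a\ne\tfrac12).
\end{equation}
With an extra factor $T^\eps$ this also holds at and near $a=\frac12$. On the Riemann hypothesis it holds for every $\cM_k$. Heath-Brown \cite{HB1} proved that $\cM_8(\frac58,T)\ll T^\eps$. By the functional equation and convexity it follows that
\begin{equation}\label{M8}
\cM_8(a,T)\ll T^{\kappa_8(a)+\eps},\qquad\kappa_8(a)=\max\big(0,\tfrac5{16}-\tfrac a2,\tfrac12-a\big).
\end{equation}

\section{A triple Dirichlet series}\label{series}

\subsection{Poisson summation}
Let $\Pi$ be the plane $r_1+r_2+r_3=0$ in $\RR^3$, with measure $d\br=dr_1dr_2$. For $\by\in\NN^3$ put
$$\Lambda=\Pi\cap\ZZ^3,\qquad\Lambda_\by=\Pi\cap\prod_iy_i^{-1}\ZZ.$$
The group $\Lambda_\by/\Lambda$ is the kernel of the sum map from $\prod_i(y_i^{-1}\ZZ/\ZZ)$ onto $[y_1,y_2,y_3]^{-1}\ZZ/\ZZ$. Its order is therefore $g(\by)=y_1y_2y_3/[y_1,y_2,y_3]$.

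Write $\langle r\rangle=\max(1,|r|)$. If $r_i=x_i/y_i$, then $\max(|x_i|,y_i)=y_i\langle r_i\rangle$. Define
\begin{align*}
V(B)&=\sum_{\by\in\NN^3}\#\{\br\in\Lambda_\by:\max_iy_i\langle r_i\rangle\le B\},\\
V^0(B)&=\sum_{\by\in\NN^3}g(\by)\operatorname{vol}\{\br\in\Pi:\max_iy_i\langle r_i\rangle\le B\},
\end{align*}
and $V^*=V-V^0$. A bullet will stand for either superscript $0$ or $*$. Allowing for signs and using M\"obius inversion, we have
\begin{equation}\label{mob}
N(B^3)=N^0(B)+N^*(B),\qquad N^\bullet(B)=4\sum_{d\le B}\mu(d)V^\bullet(B/d).
\end{equation}

\begin{lem}\label{incr}
For $1\le B\le B'\le2B$ one has $N^\bullet(B')-N^\bullet(B)\ll B^{2+\eps}(1+B'-B)$.
\end{lem}

\emph{Proof.} It suffices to prove the same bound for $V$ and $V^0$. By \cite[Chapter 6]{BBS}, there are $O(B^{2+\eps})$ integral solutions with $y_1y_2y_3\ne0$ and $|x_j|,|y_j|\le2B$ in which some coordinate has a prescribed positive absolute value. This settles $V$.

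By homogeneity, $V^0(B)=B^2\sum_{m\le B}a(m)$, where $a(m)$ is the sum of $g(\by)\operatorname{vol}\{|r_i|\le1/y_i\}$ over $\max y_i=m$. If $y_1=m$, bound the volume by $4/(y_2y_3)$ and write $[y_1,y_2,y_3]=mn$. This gives $a(m)\le12\sum_{n\le m^2}d(mn)^2/n\ll m^\eps$. \qed\\

For $\Re z_i>0$ let
$$f(\br)=\prod_i\langle r_i\rangle^{-1-z_i},\qquad\cD(\bz)=\sum_{\by\in\NN^3}\prod_iy_i^{-1-z_i}\sum_{\br\in\Lambda_\by}f(\br).$$
The characters of $\Pi/\Lambda$ are $e^{2\pi i\bb\cdot\br}$ with $\bb\in\ZZ^3/\ZZ(1,1,1)$. We put $|\bb|=\max|b_i-b_j|$. Such a character is trivial on $\Lambda_\by$ if and only if it factors through the sum map above, that is, if some integer is congruent to $b_i$ modulo $y_i$ for all $i$. Equivalently,
\begin{equation}\label{div}
(y_i,y_j)\mid b_i-b_j\qquad(i\ne j).
\end{equation}
We expand $\Phi(\br)=\sum_{\mathbf n\in\Lambda}f(\br+\mathbf n)$ into a Fourier series and sum over $\Lambda_\by/\Lambda$. This gives
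\begin{equation}\label{poisson}
\cD(\bz)=\sum_\bb D_\bb(\bz)J_\bb(\bz),
\end{equation}
where
$$D_\bb(\bz)=\sum_{\by\text{ with }\eqref{div}}\frac{y_1^{-z_1}y_2^{-z_2}y_3^{-z_3}}{[y_1,y_2,y_3]},\qquad J_\bb(\bz)=\int_\Pi f(\br)e^{-2\pi i\bb\cdot\br}d\br.$$
The next two sections show that all these sums converge absolutely. Put $\cD^0=D_0J_0$ and $\cD^*=\cD-\cD^0$.

For $h,h'>0$ and $0<c<\Re a$ one has
$$\int_{(c)}\frac{h^{-w}h'^{\,w-a}}{w(a-w)}dw=\frac{\max(h,h')^{-a}}a.$$
Applying this twice, we find for $\sigma>1$ that
\begin{equation}\label{defF}
F^\bullet(s):=\int_1^\infty V^\bullet(B)B^{-3-s}dB=\int_{(\frac{\sigma-1}3)}\int_{(\frac{\sigma-1}3)}G^\bullet(\bz)\,dz_1\,dz_2,
\end{equation}
where $z_3=z-z_1-z_2$ and $G^\bullet(\bz)=\cD^\bullet(\bz)\prod_i(1+z_i)^{-1}$. By \eqref{mob},
\begin{equation}\label{ZF}
Z\Big(\frac{2+s}3\Big)=\frac{4(2+s)}{\zeta(2+s)}\big(F^0(s)+F^*(s)\big).
\end{equation}

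\subsection{The Euler products}
For a prime $p$ we abbreviate $q=p^{-1}$ and $\xi=p^{-s}$.

\begin{lem}\label{euler}
{\rm (i)} One has
$$D_0(\bz)=\zeta(s)\,\Xi(\bz)\prod_i\zeta(1+z_i)\zeta(s-z_i)$$
with an Euler product $\Xi=\prod_p\Xi_p$ such that $\Xi(\bz)\prod_i\zeta(1+s+z_i)$ is an absolutely convergent Euler product on $\cT$. Moreover,
\begin{align}
\Xi_p(0,0,z)&=(1-q)(1-\xi)\mathcal P_p(\xi),\label{Xi1}\\
\Xi_p(z,z,-z)&=(1-q)^2(1-\xi)^2(1+2q+2\xi+q\xi).\label{Xi2}
\end{align}
{\rm (ii)} If $b_1,b_2,b_3$ are distinct, then $D_\bb(\bz)=\Xi^\bb(\bz)\prod_i\zeta(1+z_i)$. If $b_j=b_k\ne b_i$, the same holds with an extra factor $\zeta(s-z_i)$. In both cases $\Xi^\bb$ is holomorphic and $O(|\bb|^\eps)$ on $\cT$.
\end{lem}

\emph{Proof.} As in \cite[Section 4.1]{BBS}, there is a unique factorization $y_i=uu_ju_kw_i$ with $(u_i,u_j)=(w_i,w_j)=(u_i,w_i)=1$. It satisfies $(y_j,y_k)=uu_i$ and $[y_1,y_2,y_3]=u\prod u_iw_i$. So $D_0$ is the sum of $u^{-s}\prod u_i^{z_i-s}w_i^{-1-z_i}$.

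Put $\alpha_i=p^{-1-z_i}$ and $\beta_i=p^{z_i-s}$. By \cite[Theorem 5]{BBS}, or by direct expansion, the Euler factor of $D_0$ is $\Xi_p(1-\xi)^{-1}\prod(1-\alpha_i)^{-1}(1-\beta_i)^{-1}$, where
\begin{equation}\label{poly}
\begin{split}
\Xi_p={}&1-\sum_i\alpha_i\beta_i-\sum_{i<j}(\alpha_i\alpha_j+\beta_i\beta_j+\alpha_i\beta_i\alpha_j\beta_j)+\sum_{i\ne j}\alpha_i\beta_i(\alpha_j+\beta_j)\\
&+\alpha_1\alpha_2\alpha_3\Big(2-\sum_i\beta_i\Big)+\beta_1\beta_2\beta_3\Big(2-\sum_i\alpha_i\Big)+\prod_i\alpha_i\beta_i.
\end{split}
\end{equation}
The relations $\alpha_i\beta_i=q\xi$, $\alpha_i\alpha_j=q\beta_k$ and $\beta_i\beta_j=\xi\alpha_k$ turn this into
\begin{align*}
\Xi_p={}&1-3q\xi+2q\xi(q+\xi)-3q^2\xi^2+q^3\xi^3\\
&-\xi(1-2q+q\xi)\sum_i\alpha_i-q(1-2\xi+q\xi)\sum_i\beta_i.
\end{align*}
Substitution gives \eqref{Xi1} and \eqref{Xi2}. On $\cT$ one has $|\xi|,|\alpha_i|,|\beta_i|\le p^{-\eta}$ with $\eta=1-\nu(\bz)$. Hence $\Xi_p=(1+O(p^{-1-\eta}))\prod(1-\xi\alpha_i)$, which proves (i).

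For (ii), note that \eqref{div} reads $uu_i\mid b_j-b_k$. Let $h$ be the product of the non-zero differences $b_j-b_k$ with $j<k$; there are at least two of them. If $p\nmid h$, the Euler factor of $\Xi^\bb$ is \eqref{poly} with $\beta_i$ replaced by $0$ whenever $b_j\ne b_k$. Each remaining non-constant monomial is divisible by some $\alpha_i\alpha_j$ or $\alpha_i\beta_i$, so this factor is $1+O(p^{-1-\eta})$. If $p\mid h$, comparison with seven geometric series shows that the factor is $O(1)$. The product of the latter factors is $O(|h|^\eps)$. \qed

\subsection{The Fourier coefficients}
Write $M=\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3$.

\begin{lem}\label{fourier}
The functions $J_\bb$ are holomorphic and $O(1)$ on $\cT$, where
$$\sum_\bb|\bb|^\eps|J_\bb|\ll M^{1/2+\eps},\qquad\sum_{\bb:\,b_j=b_k}|\bb|^\eps|J_\bb|\ll\big(\tau_i+\min(\tau_j,\tau_k)\big)^{1/2+\eps}.$$
\end{lem}

\emph{Proof.} The two largest of the $\langle n_i\rangle$ are comparable when $\mathbf n\in\Lambda$. There are $O(RR')$ points for which these have size $R$ and the third has size $R'\le R$. For bounded $\br$ they contribute $O(R^{\nu(\bz)-1})$ to $\sum_{\mathbf n}|f(\br+\mathbf n)|$. So $\Phi$ is continuous and bounded. This proves the first claim and gives $\sum|J_\bb|^2\ll1$.

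Let $\mathbf v$ be the difference of the $i$-th and $j$-th unit vectors, and let $Y=\tau_i+\tau_j$. On lines with direction $\mathbf v$, the function $\Phi$ is twice differentiable except where $r_i$ or $r_j$ is an integer. Termwise differentiation shows $\partial_{\mathbf v}\Phi\ll Y$ and $\partial^2_{\mathbf v}\Phi\ll Y^2$. For $K\ge Y$ it follows that
$$\int_{\Pi/\Lambda}\Big|\partial_{\mathbf v}\Phi\Big(\br+\frac{\mathbf v}{4K}\Big)-\partial_{\mathbf v}\Phi(\br)\Big|^2d\br\ll\frac{Y^2}K+\frac{Y^4}{K^2}\ll\frac{Y^3}K.$$
By Parseval's identity the left side is $\gg K^2\sum|J_\bb|^2$, the sum being over $K\le|b_i-b_j|\le2K$. Therefore
\begin{equation}\label{tail}
\sum_{|b_i-b_j|\ge K}|J_\bb|^2\ll(Y/K)^3.
\end{equation}
Suppose that $\tau_1\ge\tau_2\ge\tau_3$. The box $|b_1-b_3|\le2^n\tau_1$, $|b_2-b_3|\le2^n\tau_2$ has $O(4^nM)$ elements. By \eqref{tail}, the sum of $|J_\bb|^2$ over its complement is $O(8^{-n})$. Apply Cauchy's inequality to the differences of consecutive boxes and sum over $n$. This gives the first bound. The second follows in the same way, with intervals in place of boxes. \qed

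\begin{lem}\label{J0}
For $\Re(a+a')>-1$ define the meromorphic function
$$L(a,a')=\frac4{a'(a+a'-1)}-\int_1^\infty\int_0^1\frac{(1-v)^2\,dv\,dR}{R^{a+1}(R+v)^{a'+1}}.$$
Then on $\cT$ one has
\begin{equation}\label{JL}
\frac{J_0(\bz)}{(1+z_1)(1+z_2)(1+z_3)}=\frac1s\sum_{j\ne k}L(1+z_j,1+z_k).
\end{equation}
The value of the right side at $(z,z,-z)$ is
$$\mathcal L(s)=\frac2s\big(L(s,s)+L(s,2-s)+L(2-s,s)\big).$$
For $0<\sigma<1$ and $t\ge1$ one has $\mathcal L(s)\ll t^{-2}$ and $J_0(0,0,z)=\frac13\fI+O(1/t)$.
\end{lem}

\emph{Proof.} Insert $\langle r_i\rangle^{-1-z_i}=(1+z_i)\int_{\langle r_i\rangle}^\infty R_i^{-2-z_i}dR_i$ into $J_0$. When $R_i\le R_j\le R_k$, the part of $\Pi$ with $|r_1|\le R_1$, $|r_2|\le R_2$, $|r_3|\le R_3$ has measure
$$4R_iR_j-\max(0,R_i+R_j-R_k)^2.$$
The substitution $R_j=RR_i$, $R_k=(R+v)R_i$ now gives \eqref{JL}.

Integration by parts in $v$ shows that $L(a,a')\ll1/|a'|$ if $\Re(a+a')>0$ and $|a+a'-1|\ge1$. This bounds $\mathcal L(s)$ and $L(1,s)$. Integration by parts in $R$ gives $L(s,1)\ll1/t$. Hence $J_0(0,0,z)=2L(1,1)+O(1/t)$.

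To identify the constant, write $J_0(0,0,z)=\int_\RR\langle r\rangle^{-s}m(r)\,dr$ with $m(r)=\int_\RR\langle v\rangle^{-1}\langle v+r\rangle^{-1}dv$. By the Riemann--Lebesgue lemma the limit as $t\to\infty$ is
$$2\int_0^1m(r)\,dr=2\int_0^1\Big(2-r+2\Big(1+\frac1r\Big)\log(1+r)\Big)dr=\frac\fI3.$$
This completes the proof. \qed

\subsection{The non-zero frequencies}

\begin{lem}\label{K}
One has $\cD^*(\bz)=\cK(\bz)\prod_i\zeta(1+z_i)$, where $\cK=H_0+\sum_i\zeta(s-z_i)H_i$ with functions $H_0,\dots,H_3$ holomorphic on $\cT$. On $\cT$,
$$\widetilde\cK(\bz):=\cK(\bz)\prod_i\frac{z-z_i}{z-z_i+2}\ll M^{\nu(\bz)/2+\eps}.$$
\end{lem}

\emph{Proof.} The decomposition follows from \eqref{poisson} and Lemmas \ref{euler} and \ref{fourier}. Away from its pole, $\zeta(s-z_i)\ll\max(\tau_j,\tau_k)^{1/2}$. Since $\max(\tau_j,\tau_k)(\tau_i+\min(\tau_j,\tau_k))\le M$, the same lemmas give $\widetilde\cK\ll M^{1/2+\eps}$ on $\cT$. If all $\Re z_i$ are positive, then $\widetilde\cK\ll1$, because $\cD$, $\cD^0$ and $1/\zeta(1+z_i)$ are bounded there.

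We interpolate between these bounds. Given $\nu(\bz)<\theta<1$, write $\Re\bz=(1-\theta)\mathbf a+\theta\mathbf a'$ with $\mathbf a=(\eta,\eta,\eta)$. If $\eta>0$ is small, then $\mathbf a'\in\cT$. Apply the three lines theorem in $0\le\Re w\le1$ to
$$e^{(w-\theta)^2}\,\widetilde\cK\big(\bz+(w-\theta)(\mathbf a'-\mathbf a)\big).$$
The shift increases $M$ by a factor $O(1+|w|^2)$, which the Gaussian absorbs. At $w=\theta$ we obtain $\widetilde\cK(\bz)\ll M^{\theta/2+\eps}$. \qed

\section{Contour integration}\label{contour}

\subsection{Multiple contour shifts}
In this section $G=G^\bullet$, $F=F^\bullet$, $x=\Re z$ and $\eta=1/100$. The function $G$ is symmetric in $z_1,z_2,z_3$. Let $\ell$ run over the seven linear forms $z$, $z_i$, $z_j+z_k$. By Lemmas \ref{euler}, \ref{fourier} and \ref{K}, the left side of
\begin{equation}\label{Gbound}
G(\bz)\prod_\ell\frac{\ell}{\ell+2}\ll\frac{\max(\tau_1,\tau_2,\tau_3)^{1/2}}{\tau_1\tau_2\tau_3}
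\end{equation}
is holomorphic and obeys this bound in $|\Re z_i|\le3\eta$. This justifies all shifts in the next proof. For fixed $z$ define
$$\phi(w)=(z_3G)(w,z-w,0),\qquad\psi(w)=\big((z_1+z_2)G\big)(w,-w,z).$$

\begin{lem}\label{shift}
The function $F(s)$ is holomorphic in $\sigma>1-\eta$, except for a pole of order at most $5$ at $s=1$, and it has polynomial growth on vertical lines. For $1-\eta<\sigma<1$ one has
\begin{equation}\label{five}
F=F_1+3(F_2+F_3+F_4+F_5),
\end{equation}
where, with any $0<c<1-\sigma$,
\begin{gather*}
F_1=\int_{(x/3)}\int_{(x/3)}G\,dz_1dz_2,\qquad F_2=\int_{(x/2)}\phi(w)\,dw,\qquad F_3=\int_{(c)}\psi(w)\,dw,\\
F_4=\operatorname*{res}_{w=0}\phi(w),\qquad F_5=\big((z_1+z_3)(z_2+z_3)G\big)(z,z,-z).
\end{gather*}
\end{lem}

\emph{Proof.} The poles of $\phi$ lie at $0$ and $z$. As $\phi(w)=\phi(z-w)$, the residues are $F_4$ and $-F_4$. The function $\psi$ is even. Its poles lie at $-z,0,z$, with residues $F_5,0,-F_5$. Let $I(c_1,c_2)$ be the integral \eqref{defF} taken over $\Re z_1=c_1$, $\Re z_2=c_2$.

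First let $0<x<\eta$. Move $z_1$ to the line $\eta$, passing the poles $z_3=0$ and $z_1=z$. Then move $z_2$ to the line $\eta$, passing only $z_2=z$. This gives
\begin{align*}
F&=I(\eta,\eta)+\int_{(x/3)}\phi+\int_{(x/3)}\psi+\int_{(\eta)}\psi\\
&=I(\eta,\eta)+\int_{(\eta)}\phi+2\int_{(\eta)}\psi+F_4+F_5.
\end{align*}
The last expression continues $F$ to $|x|<\eta$. The claims on the pole and the growth follow from it and \eqref{Gbound}.

Now let $-\eta<x<0$. In $I(\eta,\eta)$ move $z_1$ to the line $x/3$, passing $z_1=0$. Then move $z_2$ to the line $x/3$, passing $z_2=-z_1$ and $z_2=0$. We obtain
$$I(\eta,\eta)=F_1+\int_{(\eta)}\phi+\int_{(x/3)}\psi+\int_{(x/3)}\phi=F_1+\int_{(\eta)}\phi+F_3+F_2.$$
Finally $\int_{(\eta)}\phi=F_2+F_4$ and $\int_{(\eta)}\psi=F_3+F_5$. This proves \eqref{five}. \qed

\subsection{Continuation of the five terms}
From now on $c$ is a sufficiently small positive number, in particular $c<\min(\sigma/2,1-\sigma,1/100)$. We write $F_j$ for the terms belonging to $F^0$, and $F_j^*$ for those belonging to $F^*$. Each integral below converges locally uniformly, also after small changes of the contours, and so depends holomorphically on $s$.

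\begin{lem}\label{Fstar}
In $0<\sigma<1$, the function $F^*(s)$ is holomorphic and $O(1)$.
\end{lem}

\emph{Proof.} No term of $\cK$ has poles along two of the planes $z=z_i$. Hence $F_5^*=0$.

Represent $F_4^*$ by an integral over $|w|=c$. On the contours of $F_1^*,\dots,F_4^*$ one has $\nu(\bz)\le1-\sigma+c$. By Lemma \ref{K} we therefore have $\widetilde\cK\ll M^\theta$ there, for some $\theta$ with $2\theta+c<1$.

For $\frac12<a<1$ let $g_\theta(v)=|\zeta(a+iv)|(1+|v|)^{\theta-1}$. By \eqref{M4}, this function lies in $L^k(\RR)$ whenever $1/(1-\theta)<k\le2$. For suitable $a$ one has
$$F_1^*\ll(g_\theta*g_\theta*g_0)(t),\qquad F_2^*\ll(g_\theta*g_\theta)(t).$$
Both are bounded by Young's inequality, since $\theta<\frac12$. Lastly, the convexity bound gives $\psi(w)\ll\tau^{\theta-1/2}(1+|w|)^{2\theta+c-2}$ on $\Re w=c$, and $\phi(w)\ll\tau^{\theta-1/2}$ on $|w|=c$. So $F_3^*$ and $F_4^*$ are bounded as well. \qed\\

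For the zero frequency put $\Psi=\Xi J_0$. Lemmas \ref{euler} and \ref{J0} give
\begin{align}
G^0(\bz)&=\zeta(s)\Psi(\bz)\prod_i\frac{\zeta(1+z_i)\zeta(s-z_i)}{1+z_i},\label{G0}\\
\phi(w)&=\zeta(s)^2\,\frac{\zeta(1+w)^2\zeta(s-w)^2}{(1+w)(s-w)}\,\Psi(w,z-w,0),\label{phi}\\
\psi(w)&=\frac{\zeta(s)^2\zeta(s+w)\zeta(s-w)}s\,\frac{\zeta(1+w)\zeta(1-w)}{1-w^2}\,\Psi(w,-w,z),\label{psi}\\
F_5(s)&=\zeta(s)^3\zeta(2-s)\zeta(2s-1)\mathcal L(s)\,\Xi(z,z,-z).\label{F5}
\end{align}
By Lemmas \ref{euler} and \ref{fourier}, the functions
\begin{equation}\label{Psib}
\zeta(2s)\Psi(w,-w,z)\quad\text{and}\quad\zeta(2s-w)\Psi(w,z-w,0)
\end{equation}
are holomorphic and bounded for $0<\sigma<1$, $|\Re w|\le c$.

\begin{lem}\label{cont}
{\rm (i)} The functions $F_1$ and $F_2$ are holomorphic and of polynomial growth in $(2\Theta-1)/3<\sigma<1$.\\
{\rm (ii)} The functions $F_3$ and $F_4$ are meromorphic in $0<\sigma<1$, with poles only at zeros of $\zeta(2s)$. They have polynomial growth in $\Theta/2<\sigma<1$.\\
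{\rm (iii)} Let $n_k=k^{-1}\sum_{d\mid k}\mu(k/d)(-2)^d$. For $K\ge2$ one has
\begin{equation}\label{ester}
\Xi(z,z,-z)=U_K(s)\prod_{k=2}^K\zeta(ks)^{-n_k},
\end{equation}
where $U_K$ is holomorphic and bounded in $\sigma>1/(K+1)$. It has no zeros on the lines $\sigma=1/m$ with integers $2\le m\le K$.
\end{lem}

\emph{Proof.} (i) On the contours of $F_1$ and $F_2$ one has
\begin{equation}\label{realpart}
\Re(1+s+z_i)\ge(1+3\sigma)/2.
\end{equation}
This exceeds $\Theta$, so that $\Psi\ll M^\eps$. In $F_1$ one has $\Re(1+z_i)>\frac23$ and $\Re(s-z_i)>\frac13$. By \eqref{M4}, the function $|\zeta(1+z_i)\zeta(s-z_i)|\tau_i^{\eps-1}$ of $\Im z_i$ therefore lies in $L^{3/2}(\RR)$, with norm $\tau^{O(1)}$. Young's inequality bounds the convolution of three such functions. In the same way, the integral $F_2$ is dominated by $|\zeta(s)|^2$ times a convolution of two functions in $L^2(\RR)$.

(ii) By \eqref{psi} and \eqref{Psib} one has $\zeta(2s)\psi(w)\ll\tau^{O(1)}(1+|w|)^{c-1-\sigma}$, which is integrable. The claim for $F_4$ follows from \eqref{phi} and \eqref{Psib}.

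(iii) The $n_k$ are the integers for which $1+2\xi=\prod_{k\ge1}(1-\xi^k)^{n_k}$ as formal power series, and $n_1=-2$. By \eqref{Xi2},
$$\Xi_p(z,z,-z)=(1-\xi)^2(1+2\xi)+O(q|\xi|+q^2).$$
Hence the Euler factor of $U_K$ is $1+O(|\xi|^{K+1}+q|\xi|+q^2)$, and the product converges absolutely. A factor vanishes only if $p^{-s}=-(p+2)/(2p+1)$. On the line $\sigma=1/m$ this would make $p$ the $m$-th power of a rational number. \qed

\subsection{The height zeta function}
We now prove Theorem \ref{thm3}. By \eqref{five}, \eqref{F5} and Lemmas \ref{Fstar} and \ref{cont}, the function $F^0+F^*$ is meromorphic in $\sigma>(2\Theta-1)/3$. In view of \eqref{ZF} this is the first claim.

We have $n_2=3$ and $n_3=-2$. The only pole of $\mathcal L$ in $0<\sigma<1$ is a simple one at $s=\frac12$, and it is cancelled by the factor $\zeta(2s)^{-3}$ in \eqref{ester}. So the poles in $\frac13<\sigma<1$ all lie at zeros of $\zeta(2s)$. This is the second claim.

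At $s=\frac13$, the product \eqref{ester} with $K=3$ has a double pole. The other zeta factors in \eqref{F5} are finite and non-zero there. Since the integral in $L(a,a')$ is positive for real arguments,
$$\mathcal L(\tfrac13)<6\big(-36+\tfrac{12}5+12\big)<0.$$
Thus $F_5$ has a double pole at $\frac13$. If $\Theta<1$, all other terms are holomorphic at this point. This gives the double pole of $Z$ at $7/9$.

Now assume the Riemann hypothesis. Let $k\ge4$ be a power of 2, so that $n_k=(2^k-2^{k/2})/k>0$, and let $\rho$ be a non-trivial zero of $\zeta$. The point $s=\rho/k$ has real part $1/(2k)$. Take $K=2k$ in \eqref{ester}. Then $U_K(s)$ and all zeta factors in \eqref{F5} and \eqref{ester} other than $\zeta(ks)$ are finite and non-zero. Also $F^*$ and $F_1,\dots,F_4$ are holomorphic at $s$. So $\rho/k$ is a pole of $F^0+F^*$ unless $\mathcal L(\rho/k)=0$.

The gaps between the ordinates of the zeros are bounded \cite[Chapter IX]{Ti}. Hence every point of the line $\sigma=0$ is the limit of a sequence of distinct points $\rho/k$. Only finitely many of them are zeros of $\mathcal L$, because $\mathcal L$ is meromorphic in $\sigma>-\frac12$ and not identically zero. Therefore $\sigma=0$ is a natural boundary. This completes the proof of Theorem \ref{thm3}.

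\section{Mean values on vertical lines}\label{means}

For $T\ge2$ and a function $F$ on the line $\Re s=\sigma$ write
$$\|F\|_k=\Big(\frac1T\int_T^{2T}|F(\sigma+it)|^kdt\Big)^{1/k}.$$
Negative $t$ are covered by complex conjugation.

\subsection{Upper bounds}

\begin{lem}\label{minor}
For $\frac13<\sigma<1$ one has $\|F_1\|_2+\|F_2\|_2+\|\zeta(2s)^3F_5\|_2\ll T^{-2/3}$.
\end{lem}

\emph{Proof.} By \eqref{realpart} we have $\Psi\ll1$ in $F_1$ and $F_2$. Note also that $\kappa_8(\sigma)<\frac16$.

In $F_1$ we take absolute values and, by symmetry, restrict to $\tau_3\ge\tau_1,\tau_2$. Then $\tau_3\asymp Y:=T+\tau_1+\tau_2$. Fix $z_1,z_2$. The factors of \eqref{G0} that depend on $t$ are bounded by
$$Y^{-1}|\zeta(s)\zeta(1+z_3)\zeta(s-z_1)\zeta(s-z_2)|.$$
The four real parts exceed $\frac13,\frac79,\frac59,\frac59$. So the values of $\kappa_8$ add up to at most $\frac16+\frac5{72}<\frac13$. By \eqref{M8} and H\"older's inequality, the last display has norm $O(Y^{-1/6-\eta})$ in $L^2(dt)$, for some $\eta>0$. The remaining factors are $|\zeta(1+z_1)\zeta(1+z_2)\zeta(1+z_1+z_2)|/(\tau_1\tau_2)$. After multiplication by $(\tau_1+\tau_2)^{-\eta}$ they are integrable, as one sees from \eqref{M4} by integrating first over the larger variable. Minkowski's inequality now gives $T^{1/2}\|F_1\|_2\ll T^{-1/6}$.

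In $F_2$ we restrict to $|z-w|\ge|w|$ and argue in the same way. The factors depending on $t$ are $\zeta(s)^2\zeta(s-w)^2/(s-w)$, with $\Re(s-w)>\frac23$. The values of $\kappa_8$ again add up to less than $\frac13$.

Finally $\zeta(2s-1)\ll t^{5/6}$. Thus \eqref{F5}, \eqref{ester} and Lemma \ref{J0} give
\begin{equation}\label{F5b}
\zeta(2s)^3F_5(s)\ll t^{-7/6}|\zeta(s)|^3,
\end{equation}
and $\|\zeta^3\|_2\ll T^{1/2}$ by \eqref{M8}. \qed

\begin{lem}\label{F3}
Let $k\in\{1,2\}$ and $0<\sigma<1$. Suppose that $\cM_{4k}(a,T)\ll T^{\kappa(a)}$ for $|a-\sigma|\le c$ and all $T\ge1$, where $\kappa$ is an affine function with $0\le\kappa(a)\le\frac15$. Then $\|\zeta(2s)F_3\|_k\ll T^{4\kappa(\sigma)-1}$.
\end{lem}

\emph{Proof.} For $\Re w=c$ and $Y=T+|w|$ one has $\|\zeta(s\pm w)\|_{4k}\ll(Y/T)^{1/(4k)}Y^{\kappa(\sigma\pm c)}$. By \eqref{psi}, \eqref{Psib} and H\"older's inequality,
$$\|\zeta(2s)\psi(w)\|_k\ll T^{4\kappa(\sigma)-1}(1+|w|)^{9/10+c-2}.$$
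The lemma follows from Minkowski's inequality. \qed\\

We compute the residue at the double pole in \eqref{phi}, using \eqref{Psib} and Cauchy's estimate. For $t\ge2$ this gives
\begin{equation}\label{F4}
F_4(s)=-\frac{2\zeta(s)^3\zeta'(s)}s\,\Psi(0,0,z)+O\bigg(\frac{|\zeta(s)|^4}{t\,|\zeta(2s)|}\Big(1+\Big|\frac{\zeta'}\zeta(2s)\Big|\Big)\bigg).
\end{equation}
By Cauchy's formula, \eqref{M4} and \eqref{M8} hold for $\zeta'$ with an extra factor $T^\eps$. Hence \eqref{F5b}, \eqref{F4} and Lemma \ref{F3} with $k=1$, $\kappa=0$ show that
\begin{equation}\label{L1}
\|F_3\|_1+\|F_4\|_1+\|F_5\|_1\ll T^{\eps-1}\qquad(\tfrac12<\sigma<1).
\end{equation}
If $\sigma>\frac38$, then \eqref{M8} allows $k=2$ and a constant $\kappa<\frac18$ in Lemma \ref{F3}. Together with \eqref{F4} and Lemma \ref{minor}, this yields some $\eta=\eta(\sigma)>0$ with
\begin{equation}\label{L2}
\|F^0\|_2\ll T^{-1/2-\eta}\qquad\big(\max(\tfrac38,\tfrac12\Theta)<\sigma<1\big).
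\end{equation}

\subsection{The dominant term}
Write $\zeta(s)=\chi(s)\zeta(1-s)$. For $t\ge2$ one has $|\chi(s)|\asymp t^{1/2-\sigma}$ and $\chi'(s)/\chi(s)=-\log t+O(1)$. Define
$$A(s)=\zeta(1-s)^4\,\Xi(0,0,z)/\zeta(2+s).$$
By \eqref{Xi1}, its formal Euler factor is $A_p(p^{-s})$. For $|\sigma-\frac38|\le\frac1{100}$ and $t\ge2$ define $\mathcal R(s)$ by
\begin{equation}\label{main}
\frac{4F^0(s)}{\zeta(2+s)}=8\fI\,\frac{\log t}s\,\chi(s)^4A(s)+t^{1-4\sigma}\mathcal R(s).
\end{equation}

\begin{lem}\label{dominant}
Let $|\sigma-\frac38|\le\frac1{100}$.\\
{\rm (i)} There are absolute constants $C,T_0$ such that for $T\ge T_0$ one has $|A(s)|\ge1/C$ and $|\mathcal R(s)|\le C$ for all $t$ in a subset of $[T,2T]$ of measure at least $T/2$.\\
{\rm (ii)} On the Riemann hypothesis, $\|\mathcal R\|_2\ll1$ and
$$\lim_{y\to\infty}\limsup_{T\to\infty}\Big\|A(s)-\prod_{p\le y}A_p(p^{-s})\Big\|_2=0.$$
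\end{lem}

\emph{Proof.} Insert the functional equation and Lemma \ref{J0} into \eqref{F4}. By \eqref{five},
\begin{equation}\label{R}
\begin{split}
\mathcal R(s)\ll{}&\frac{|\zeta(1-s)|^3}{|\zeta(2s)|}\Big(|\zeta'(1-s)|+|\zeta(1-s)|\Big(1+\Big|\frac{\zeta'}\zeta(2s)\Big|\Big)\Big)\\
&+t^{4\sigma-1}\big(|F_1|+|F_2|+|F_3|+|F_5|\big).
\end{split}
\end{equation}
Note that $4\sigma-1<\frac23$, and that $1-\sigma$ and $2\sigma$ lie in $[\frac35,\frac45]$.

(i) Call a function \emph{tight} if the proportion of $t\in[T,2T]$ where its modulus exceeds $C$ is arbitrarily small for large $C$ and $T$, uniformly in $\sigma$. Sums and products of tight functions are tight, and so are functions with bounded $\|\cdot\|_1$. Thus $\zeta$ and $\zeta'$ are tight at the arguments $1-s$ and $2s$.

The same is true of $1/\zeta$. Indeed, let $a\in[\frac35,\frac45]$. The approximation $\zeta(a+it)=\sum_{n\le T}n^{-a-it}+O(T^{-a})$ and the mean value theorem for Dirichlet polynomials give
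$$\frac1T\int_T^{2T}\Big|\zeta(a+it)\prod_{p\le y}(1-p^{-a-it})-1\Big|^2dt\le\sum_{n>y}n^{-6/5}+O_y(T^{-1/10}),$$
and we may take $y$ large. Now \eqref{R}, Lemma \ref{minor} and Lemma \ref{F3} with $k=1$, $\kappa(a)=\frac12-a$ show that $\mathcal R$ is tight.

The two roots of $\mathcal P_p$ have product $p$, while $\mathcal P_p(1)=2(1-q)^2$ and $\mathcal P_p(-1)=8q$ are positive. So $\mathcal P_p$ has no root in $|\xi|\le1$. By Lemma \ref{euler}, $\zeta(2s)\Xi(0,0,z)$ is then an absolutely convergent product whose factors are bounded away from zero. Hence $|A(s)|\asymp|\zeta(1-s)|^4/|\zeta(2s)|$, and $1/A$ is tight. This proves (i).

(ii) We use a standard fact \cite[Chapters VII, XIII]{Ti}. Suppose that a Dirichlet series has coefficients $c_n\ll n^\eps$, and continues to $\sigma>\frac12$ with at most a pole at $1$ and with growth $O(|t|^\eps)$. Then its mean square on a line $a>\frac12$ is $\sum|c_n|^2n^{-2a}$.

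On the Riemann hypothesis this shows that all moments of $\zeta$, $\zeta'$ and $1/\zeta$ are bounded on such a line. So $\|\mathcal R\|_2\ll1$ follows from \eqref{R} once $F_3$ and $F_5$ are dealt with. For $F_5$, \eqref{F5b} gives $\|F_5\|_2\ll T^{1/3-3\sigma+\eps}\ll T^{-2/3}$. For $F_3$ we repeat the proof of Lemma \ref{F3}, now applying H\"older's inequality with five exponents 10 and with $1/\zeta(2s)$ as the fifth factor. This gives $\|F_3\|_2\ll T^{1-4\sigma}$.

Let $\zeta_y$ be the Euler product of $\zeta$ over $p\le y$. The series $(\zeta^4-\zeta_y^4)^2$ and $(\zeta^{-1}-\zeta_y^{-1})^2$ have coefficients bounded by $d_8(n)$ and supported on $n>y$. Hence $\zeta(1-s)^4$ and $1/\zeta(2s)$ are limits of their partial products with respect to $\limsup_T\|\cdot\|_4$. The rest of $A(s)$ is an absolutely convergent product. The last claim follows from H\"older's inequality. \qed

\section{The error term}\label{error}

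\subsection{Upper bounds}
For a function $\cE$ on $[1,\infty)$, extended by zero to $(0,1)$, write $\widehat\cE(s)=\int_1^\infty\cE(B)B^{-s-1}dB$. By \eqref{mob} and \eqref{defF}, the transform of $B^{-2}N^\bullet(B)$ is $4F^\bullet(s)/\zeta(2+s)$. Its principal part at $s=1$ is the transform of $BQ^\bullet(\log B)$ for some polynomial $Q^\bullet$. Put
$$\cE^\bullet(B)=B^{-2}N^\bullet(B)-BQ^\bullet(\log B).$$
Then $\widehat\cE^\bullet(s)=4F^\bullet(s)/\zeta(2+s)+O(1/\tau)$ away from $s=1$. By Chapter \ref{contour}, $\widehat\cE^*$ is holomorphic and of polynomial growth in $\sigma>0$, and the same holds for $\widehat\cE^0$ in $\sigma>\max(\frac13,\frac12\Theta)$.

Fix a smooth function $\omega\ge0$ with support in $[0,\frac12]$ and integral 1. The function $\widetilde\omega(s)=\int\omega(v)e^{vs}dv$ decays rapidly on vertical lines. For $T\ge1$ let
\begin{equation}\label{smooth}
\cE_T(B)=\int\cE(Be^{v/T})\omega(v)\,dv=\int_{(2)}\widehat\cE(s)\,\widetilde\omega(s/T)B^sds.
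\end{equation}
Lemma \ref{incr} implies $\cE^\bullet(B')-\cE^\bullet(B)\ll B^\eps(1+B'-B)$ for $B\le B'\le2B$. Therefore
\begin{equation}\label{unsmooth}
\cE^\bullet(B)=\cE_T^\bullet(B)+O(B^{1+\eps}/T)\qquad(1\le T\le B).
\end{equation}

For $\cE^*$ we move the line in \eqref{smooth} to $\sigma=\eps$. Lemma \ref{Fstar} and Plancherel's theorem give
$$\cE^*_T(B)\ll B^\eps T,\qquad\int_X^{2X}\cE_T^*(B)^2\frac{dB}B\ll X^{2\eps}T.$$
Choosing $T=B^{1/2}$ and $T=X^{2/3}$ respectively, we obtain
\begin{equation}\label{Estar}
\cE^*(B)\ll B^{1/2+\eps},\qquad\int_X^{2X}\cE^*(B)^2\frac{dB}B\ll X^{2/3+\eps}.
\end{equation}

For $\cE^0$ we move the line to $\sigma=\frac12+\eps$ and insert \eqref{five}. By \eqref{L1}, the terms $F_3,F_4,F_5$ and the principal part contribute $O(B^{1/2+\eps}T^\eps)$. For $F_1$ and $F_2$, Lemma \ref{cont}(i) allows us to move on to $\sigma=\frac13+\eps$. By Lemma \ref{minor} they contribute $O(B^{1/3+\eps}T^{1/3})$. With $T=B^{1/2}$ we conclude that $\cE^0(B)\ll B^{1/2+\eps}$.

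It now follows from \eqref{mob} that
$$N(B^3)=B^3(Q^0+Q^*)(\log B)+O(B^{5/2+\eps}).$$
The main term must agree with that of \cite{BBS}. This proves the upper bound in Theorem \ref{thm1}, and it shows that
\begin{equation}\label{EP}
\int_1^XE(P)^2dP=3\int_1^{X^{1/3}}\big(\cE^0(B)+\cE^*(B)\big)^2B^6\,dB.
\end{equation}

Next let $\max(\frac38,\frac12\Theta)<\sigma<1$. By \eqref{L2}, $\widehat\cE^0$ is square integrable on this line. Plancherel's theorem and \eqref{unsmooth} with $T=X$ give
\begin{equation}\label{E0}
\int_X^{2X}\cE^0(B)^2\frac{dB}B\ll X^{2\sigma}.
\end{equation}
With \eqref{Estar} and \eqref{EP}, this is the upper bound in Theorem \ref{thm2}(i).

\subsection{The lower bound}
Suppose that $\int_1^XE(P)^2dP=o(X^{31/12}(\log X)^2)$. By \eqref{Estar} and \eqref{EP},
$$\int_X^{2X}\cE^0(B)^2\frac{dB}B=o\big(X^{3/4}(\log X)^2\big).$$
The integral defining $\widehat\cE^0(s)$ then converges absolutely for $\sigma>\frac38$. It agrees there with the meromorphic continuation from Chapter \ref{contour}. By Plancherel's theorem,
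$$\int_\RR\big|\widehat\cE^0(\tfrac38+\eta+it)\big|^2dt=2\pi\int_1^\infty\cE^0(B)^2B^{-3/4-2\eta}\frac{dB}B=o(\eta^{-3})$$
as $\eta\to0^+$. On the other hand, by \eqref{main} and Lemma \ref{dominant}(i), each interval $[T,2T]$ with large $T$ contributes $\gg T^{-8\eta}(\log T)^2$ to the left side, uniformly in $\eta$. Summing over $T=2^n$ gives the lower bound $\gg\eta^{-3}$.

This contradiction completes the proof of Theorem \ref{thm2}(i). It also rules out $E(P)=o(P^{19/24}\log P)$, so Theorem \ref{thm1} is proved.

\subsection{The mean square}
Assume the Riemann hypothesis and put $\eta=1/100$. By Lemma \ref{dominant}(ii) and the Kronecker--Weyl theorem, the product $\mathfrak S$ converges and equals $\lim_T\|A\|_2^2$ on the line $\sigma=\frac38$. It is positive by Lemma \ref{dominant}(i).

Let $0<\theta<1$. Expand a long partial product of $A$ and truncate the expansion. This gives a finite sum $A^\sharp(s)=\sum a_\lambda\lambda^s$, with real $a_\lambda$ and distinct $\lambda>0$, such that
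\begin{equation}\label{approx}
\limsup_{T\to\infty}\|A-A^\sharp\|_2<\theta\qquad(\sigma=\tfrac38-\eta,\ \tfrac38,\ \tfrac38+\eta).
\end{equation}
In particular $\sum a_\lambda^2\lambda^{3/4}=\mathfrak S+O(\theta)$.

Consider the functions
$$C_\lambda(B)=(\lambda B)^{3/8}\cos\big(8\pi(\lambda B)^{1/4}+\tfrac\pi4\big).$$
Integration by parts continues $\widehat C_\lambda$ holomorphically, with polynomial growth, to $\sigma>\frac18$. For $\frac18<\sigma<\frac38$, the Mellin transform of the cosine gives
$$\widehat C_\lambda(s)=-4\lambda^s(8\pi)^{4s-3/2}\,\Gamma(\tfrac32-4s)\cos(2\pi s)-\int_0^1C_\lambda(B)B^{-s-1}dB.$$
On expanding the cosine, one sees that the last integral continues to $t\ge1$ and is $O_\lambda(1/t)$ there. By Stirling's formula, the first term is $2\pi\lambda^s\chi(s)^4s^{-1}(1+O(1/t))$. Differentiating, we find that for $|\sigma-\frac38|\le\eta$ and $t\ge2$ the transform of $C_\lambda(B)\log B$ is
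$$8\pi\,\frac{\log t}s\,\chi(s)^4\lambda^s+O_\lambda(t^{1-4\sigma}).$$

Now put
$$S(B)=\frac\fI\pi\,(\log B)\sum_\lambda a_\lambda C_\lambda(B),\qquad\cE^\sharp=\cE^0-S.$$
The transform $\widehat\cE^\sharp$ is holomorphic and of polynomial growth in $\sigma>\frac13$. By \eqref{main}, \eqref{approx} and Lemma \ref{dominant}(ii),
\begin{equation}\label{sharp}
\int_Y^{2Y}\big|\widehat\cE^\sharp(\tfrac38\pm\eta+it)\big|^2dt\ll\theta^2\,Y^{\mp8\eta}(\log Y)^2\qquad(Y\ge Y_0(\theta)),
\end{equation}
with an absolute implied constant.

Take $T=X^{1/4}$ in \eqref{smooth}. We apply Plancherel's theorem to $\cE_T^\sharp$ on the line $\frac38-\eta$. We apply it to $\cE^\sharp-\cE^\sharp_T$ on the line $\frac38+\eta$, as \eqref{E0} permits, and use $1-\widetilde\omega(s/T)\ll\min(1,\tau/T)$. Dyadic summation of \eqref{sharp} shows, for $X$ large in terms of $\theta$, that
\begin{align*}
\int_X^{2X}\cE^\sharp(B)^2\frac{dB}B&\ll\theta^2\big(X^{3/4-2\eta}T^{8\eta}+X^{3/4+2\eta}T^{-8\eta}\big)(\log T)^2\\
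&\ll\theta^2X^{3/4}(\log X)^2.
\end{align*}

The finitely many frequencies $\lambda^{1/4}$ in $S$ are distinct. So the oscillating terms in $S^2$ are negligible after integration by parts, and
$$3\int_1^{X^{1/3}}S(B)^2B^6\,dB=\Big(\frac{2\,\fI^2}{93\pi^2}\sum_\lambda a_\lambda^2\lambda^{3/4}+o(1)\Big)X^{31/12}(\log X)^2.$$
We insert the last two displays and \eqref{Estar} into \eqref{EP} and apply Cauchy's inequality. For large $X$ this gives
$$\int_1^XE(P)^2dP=\Big(\frac{2\,\fI^2\,\mathfrak S}{93\pi^2}+O(\theta)\Big)X^{31/12}(\log X)^2.$$
Since $\theta$ is arbitrary, Theorem \ref{thm2}(ii) follows.

\end{document}
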